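# Commuting minimal homeomorphisms have the same distal points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glasner and Liu proved that two commuting minimal point-distal actions generate a point-distal action. We show that if one of the groups is virtually cyclic, its point-distality need not be assumed. In particular, any two commuting minimal homeomorphisms have the same distal points and the same maximal distal factor. The corresponding statement fails for $\mathbb Z^2$. For general groups we remove the minimality of the two subactions from the Glasner–Liu theorem, prove its analogue for PI flows, and answer their question on strictly HPI actions affirmatively.

## 1. Introduction

For an action of a group $L$ on a compact space $X$, let $\mathrm{Dist}_L(X)$ be the set of points proximal to no other point, and let $\mathrm{AP}_L(X)$ be the set of almost periodic (a.p.) points. A minimal flow is *point-distal* if it has a distal point. Groups are discrete and of arbitrary cardinality.

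### Previous results

Shao and Xu [SX] proved that commuting minimal homeomorphisms have the same higher-order regionally proximal relations, and hence the same maximal pro-nilfactors. The first-order statement was extended to commutative semigroups in [BDGL]. Glasner [G1] proved that two commuting minimal homeomorphisms which are *both* distal generate a distal action. The strongest result of this kind that we know is the following.

**Theorem (Glasner–Liu [GL]).** *If two countable groups $G,H$ have commuting actions on a compact metrizable space, and both actions are minimal and point-distal, then the joint action is point-distal.*

They prove the same for minimal distal actions. They leave open whether the joint action is strictly HPI when both subactions are.

### New results

**Theorem 1.** *Let $G$ and $H$ have commuting minimal actions on a compact Hausdorff space $X$, and put $\Gamma=\langle G,H\rangle$. Suppose that $(X,G)$ is point-distal and that*

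*(a) $H$ is virtually cyclic, or*

*(b) $(X,H)$ is point-distal.*

*Then*
$$\mathrm{Dist}_G(X)=\mathrm{Dist}_H(X)=\mathrm{Dist}_\Gamma(X).$$
*If moreover $X$ is metrizable and one of the three actions is strictly HPI, then all three are.*

Case (a) removes one of the two distality hypotheses of [G1, GL]. Case (b) removes countability and metrizability from the Glasner–Liu theorem, identifies the jointly distal points, and answers their question.

**Corollary.** *Any two commuting minimal homeomorphisms of a compact Hausdorff space have the same distal points and the same maximal distal factor. In particular, if one is distal or point-distal, so is the other.*

Case (a) fails for $H=\mathbb Z^2$ (Section 7). So among finitely generated abelian groups $H$, it holds exactly for those of rank at most one. We deduce it from a more general theorem.

**Theorem 2.** *Let $X$ be compact metrizable, let $G\le \mathrm{Homeo}(X)$ act minimally, and let $S\in\mathrm{Homeo}(X)$ normalize $G$. Suppose that $\mathrm{AP}_S(X)$ is nonmeagre (for example, that $S$ is minimal), or that $h_{\rm top}(S)=0$. Then each of the properties*

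*distal, point-distal, strictly HPI, PI, strictly PI*

*passes from $(X,G)$ to $(X,\langle G,S\rangle)$.*

Distal homeomorphisms are pointwise a.p. and have zero entropy [P1]. Theorem 2 therefore gives a dichotomy: *an automorphism of a metrizable minimal distal flow either is distal, or has positive entropy and a meagre set of a.p. points.*

For general groups, the minimality of the subactions can be dropped.

**Theorem 3.** *Let $\Gamma=G_1\cdots G_r$ act on a compact metrizable space $X$, where each $G_i$ is normal in $\Gamma$ (for example, the $G_i$ commute pairwise).*

1. *If every $G_i$ acts distally, then so does $\Gamma$. No minimality is assumed.*
2. *If $(X,\Gamma)$ is minimal, then it is point-distal if and only if every $\mathrm{Dist}_{G_i}(X)$ is residual. No $G_i$ is assumed to act minimally.*
3. *If every $(X,G_i)$ is minimal and PI, then $(X,\Gamma)$ is PI.*

For commuting automorphisms of compact groups, results of type (1) appear in [R].

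## 2. Background

Spaces are compact metrizable unless stated otherwise, and $d$ denotes a compatible metric. For a factor map $\pi:Z\to Y$ put $R_\pi=\{(z,z'):\pi z=\pi z'\}$. The map $\pi$ is:

- *proximal* if all pairs in $R_\pi$ are proximal;
- *distal* if only the diagonal pairs in $R_\pi$ are proximal;
- *isometric* if some continuous invariant function $\rho$ on $R_\pi$ is a metric on each fibre. By compactness, $\rho\to0$ along a sequence in $R_\pi$ if and only if $d\to0$.

A factor map of minimal flows is *almost one-to-one* if some fibre is a singleton. It is then proximal, and the singleton fibres lie over a residual set.

A *tower* for a minimal flow $X$ is a decreasing family $(R_\alpha)_{\alpha\le\eta}$ of closed invariant equivalence relations, with $R_0=X^2$, $R_\eta$ the diagonal, and intersections at limit ordinals. Its *steps* are the maps $X/R_{\alpha+1}\to X/R_\alpha$. After deleting repetitions, $\eta$ is countable.

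The flow is *strictly HPI* if it has a tower whose steps are isometric or almost one-to-one. It is *strictly PI* if it has a tower whose steps are isometric or proximal. It is *PI* if it has a strictly PI proximal extension, which can be taken metrizable [EGS].

We use the following known facts. For (F1) and (F2), see [A, dV].

**(F1)** The following hold for compact Hausdorff flows.

- A point $z$ is a.p. if and only if for each neighbourhood $U$ of $z$ there is a finite $F\subset L$ with $Lz\subset FU$.
- Distal points are a.p., and a pair consisting of a distal point and an a.p. point is a.p. The image of a distal point in a minimal factor is distal.
- A proximal a.p. pair is diagonal. A factor map $\pi$ is proximal if and only if every a.p. pair in $R_\pi$ is diagonal. In that case the preimage of a minimal set contains exactly one minimal set.
- A factor map $\pi:Z\to Y$ maps $\mathrm{AP}(Z)$ onto $\mathrm{AP}(Y)$. If it is distal, then $\mathrm{AP}(Z)=\pi^{-1}\mathrm{AP}(Y)$.
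- Passing to a normal subgroup of finite index changes neither the a.p. points nor the proximal pairs.

**(F2)** Factor maps of minimal flows are *semi-open*: images of nonempty open sets have nonempty interior. Semi-open maps pull meagre sets back to meagre sets. In a topologically transitive flow the points with dense orbit are residual, so such a flow is minimal if its a.p. points are residual.

**(F3)** (Veech [V], Ellis [E].) A minimal flow is point-distal if and only if it has a strictly HPI almost one-to-one extension. Its distal points are then residual. Also, by the relative Furstenberg theorem, every distal extension of minimal flows is a transfinite succession of isometric extensions and inverse limits [dV].

**(F4)** Let $X$ be minimal. Then $X$ is PI if and only if every transitive subflow of $X^2$ with dense a.p. points is minimal (Bronstein [B]). It is HPI, equivalently point-distal, if and only if every transitive subflow of $X^2$ whose two projections to $X$ are semi-open is minimal (van der Woude [W]).

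**(F5)** (Jaworski [J].) If an automorphism $\beta$ of a compact group $K$ is not distal, then $\beta^j(k)\to e$ as $j\to+\infty$ for some $k\ne e$.

## 3. Generic almost periodicity and Theorem 3

Call $z$ *stably a.p.* for $L$ if for every neighbourhood $U$ of $z$ there are a neighbourhood $V$ of $z$ and a finite $F\subset L$ with $LV\subset FU$.

**Lemma 3.1.** *In any flow, the a.p. points that are not stably a.p. form a meagre set.*

*Proof.* The map $z\mapsto\overline{Lz}$ is lower semicontinuous. By Fort's theorem [F], its points of continuity for the Hausdorff metric are residual. Let $z$ be an a.p. point of continuity and $U$ an open neighbourhood of $z$. The minimal set $\overline{Lz}$ lies in $FU$ for some finite $F$. By continuity, so does $\overline{Lz'}$ for all $z'$ near $z$. ∎

**Lemma 3.2.** *Let $\Gamma=G_1\cdots G_r$, with each $G_i$ normal, act on $W$. If every $\mathrm{AP}_{G_i}(W)$ is residual, then so is $\mathrm{AP}_\Gamma(W)$. If in addition $(W,\Gamma)$ is transitive, it is minimal.*

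*Proof.* By induction it suffices to treat $\Gamma=GH$. By Lemma 3.1, a generic point $w$ is stably a.p. for $G$ and a.p. for $H$. Given a neighbourhood $U$ of $w$, choose a neighbourhood $V$ of $w$ and a finite $F\subset G$ with $GV\subset FU$. Then choose a finite $F'\subset H$ with $Hw\subset F'V$. By normality,
$$\Gamma w=GHw\subset GF'V=F'GV\subset F'FU .$$
So $w$ is a.p. for $\Gamma$. The last assertion is (F2). ∎

**Proof of Theorem 3(1).** Every point of $X^2$ is a.p. for every $G_i$. By Lemma 3.2, the $\Gamma$-orbit closure of every pair is minimal. Hence all $\Gamma$-proximal pairs are diagonal. ∎

**Proof of Theorem 3(2).** Necessity follows from (F3) and $\mathrm{Dist}_\Gamma\subset\mathrm{Dist}_{G_i}$. Conversely, let $W\subset X^2$ be a transitive $\Gamma$-subflow with semi-open projections. For each $i$, both coordinates of a generic point of $W$ are $G_i$-distal. So $\mathrm{AP}_{G_i}(W)$ is residual. By Lemma 3.2, $W$ is minimal, and (F4) applies. ∎

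For part (3) we extend one half of Bronstein's criterion to subflows that need not be transitive.

**Lemma 3.3.** *Let $(X,L)$ be minimal and PI, and let $W\subset X^2$ be a subflow with dense a.p. points. Then $\mathrm{AP}(W)$ is residual in $W$.*

*Proof.* **Step 1.** Let $\pi:Z\to Z'$ be a proximal factor map of arbitrary flows. We claim that $z$ is a.p. if and only if
$$\pi z\in\mathrm{AP}(Z')\quad\text{and}\quad z\in\overline{Lz'}\ \text{ for all } z'\in\pi^{-1}(\pi z).$$
If $z$ is a.p., then $\overline{Lz}$ is the only minimal set over $\overline{L\pi z}$, so it lies in each $\overline{Lz'}$. For the converse, take $z'$ to be an a.p. point of the fibre.

The set where the second condition fails is the union over $n$ of the first projections of the compact sets
$$\{(z,z')\in R_\pi:\ d(z,\ell z')\ge 1/n\text{ for all }\ell\in L\}.$$
So if $\mathrm{AP}(Z')$ is $G_\delta$, then $\mathrm{AP}(Z)$ is $G_\delta$.

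**Step 2.** Let $\tilde X\to X$ be a strictly PI proximal extension. The square of a step of its tower is proximal or distal. Both kinds of extension preserve the property that the a.p. points form a $G_\delta$ set, by Step 1 and (F1). So do countable inverse limits, since a point of an inverse limit is a.p. exactly when all its coordinates are. Hence $\mathrm{AP}(\tilde X^2)$ is $G_\delta$.

**Step 3.** Let $\tilde W$ be the closure of the set of a.p. points of $\tilde X^2$ lying over $W$. Then $\mathrm{AP}(\tilde W)$ is a dense $G_\delta$ in $\tilde W$, and the natural map $\psi:\tilde W\to W$ is onto and proximal.

We check that $\psi$ is semi-open. Let $U,U_0\subset\tilde W$ be nonempty open sets with $\overline{U_0}\subset U$. Choose a minimal set $M$ meeting $U_0$, and a point $w\in\psi M$. The orbit closure of every point of $\psi^{-1}w$ contains $M$. Hence $\psi^{-1}w\subset FU_0$ for some finite $F$, and so $\psi^{-1}O\subset FU_0$ for a neighbourhood $O$ of $w$. Finitely many translates of the closed set $\psi(\overline{U_0})$ thus cover $O$. So this set, and hence $\psi U$, has nonempty interior.

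The set $\mathrm{AP}(W)=\psi(\mathrm{AP}(\tilde W))$ is analytic, so it has the Baire property. If it were not residual, it would be meagre in some nonempty open set $O'$. Then $\mathrm{AP}(\tilde W)$ would be meagre in $\psi^{-1}O'$, a contradiction. ∎

**Proof of Theorem 3(3).** Let $W\subset X^2$ be a transitive $\Gamma$-subflow with dense $\Gamma$-a.p. points. The set $\mathrm{AP}_{G_i}(W)$ is $\Gamma$-invariant by normality, and it meets every $\Gamma$-minimal subset of $W$. So it is dense, and by Lemma 3.3 it is residual. By Lemma 3.2, $W$ is minimal, and (F4) applies. ∎

## 4. Normal subgroups that act minimally

In this section $\Gamma$ acts on $X$, and $G\lhd\Gamma$ acts minimally.

**Lemma 4.1.** *Suppose $(X,G)$ has a tower in which each step is isometric, proximal or almost one-to-one. Then it has a tower of $\Gamma$-invariant relations whose corresponding steps have the same types as $G$-extensions.*

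*Proof.* Given $(R_\alpha)$, put $R'_\alpha=\bigcap_{\gamma\in\Gamma}\gamma R_\alpha$ and $Y_\alpha=X/R'_\alpha$. This is a tower of $\Gamma$-invariant relations.

Fix $\alpha$. By the Lindelöf property, $R'_{\alpha+1}=\bigcap_i\gamma_iR_{\alpha+1}$ for a sequence $(\gamma_i)$. By normality,
$$\pi_i:X/\gamma_iR_{\alpha+1}\to X/\gamma_iR_\alpha$$
is a $G$-extension of the same type as the original step. The maps $Y_{\alpha+1}\to X/\gamma_iR_{\alpha+1}$ together separate points, and they send fibres of $\pi:Y_{\alpha+1}\to Y_\alpha$ into fibres of $\pi_i$.

- If the $\pi_i$ are isometric, with fibre metrics $\rho_i\le1$, then the pullback of $\sum_i2^{-i}\rho_i$ shows that $\pi$ is isometric.
- If they are proximal, every $G$-a.p. pair in $R_\pi$ has diagonal images. It is therefore diagonal, and $\pi$ is proximal.
- If they are almost one-to-one, then by (F2) a generic $y\in Y_\alpha$ maps, for every $i$, to a point with a singleton $\pi_i$-fibre. Then $\pi^{-1}y$ is a singleton. ∎

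**Proposition 4.2.** *Suppose $(X,\Gamma)$ is point-distal. Then:*

1. *every $G$-a.p. pair in $X^2$ is $\Gamma$-a.p.;*
2. *$\mathrm{Dist}_G(X)=\mathrm{Dist}_\Gamma(X)$;*
3. *$(X,G)$ is strictly HPI if and only if $(X,\Gamma)$ is.*

*Proof.* (1) We use semi-open projections as in [G2, §2]. Let $W$ be the $\Gamma$-orbit closure of a $G$-a.p. pair. By normality, every nonempty open subset of $W$ meets a $G$-minimal subset of $W$. Each such subset projects semi-openly onto $X$ in both coordinates, so both projections of $W$ are semi-open. A generic point of $W$ therefore has two $\Gamma$-distal coordinates, and so is $\Gamma$-a.p. By (F2), $W$ is minimal.

(2) Let $x$ be $G$-distal and $x'\in X$. The pair $(x,x')$ is $G$-a.p. by (F1), hence $\Gamma$-a.p. If it is $\Gamma$-proximal, it is diagonal. The other inclusion is trivial.

(3) A strictly HPI tower for $\Gamma$ is also one for $G$. Conversely, take a strictly HPI tower for $G$ and make it $\Gamma$-invariant by Lemma 4.1. Let $\pi:Z\to Y$ be a $G$-isometric step. All pairs in $R_\pi$ are $G$-a.p., because $R_\pi\to Y$ is $G$-distal. By (1), applied to the point-distal flow $(Z,\Gamma)$, they are $\Gamma$-a.p. So $\pi$ is $\Gamma$-distal, and (F3) refines it into $\Gamma$-isometric steps. The almost one-to-one steps need no change. ∎

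## 5. Adjoining one homeomorphism: proof of Theorem 2

In this section $\Gamma$ is generated by a normal subgroup $G$ and one element $S$.

On the fibres of a $G$-isometric extension, $S$ is governed by a single automorphism of a compact group. If that automorphism is not distal, we can move an $S$-orbit by a definite amount at a chosen time while moving its past exponentially little. This produces both entropy and orbits with long gaps between returns.

The first lemma makes the contraction in (F5) exponential. It uses a descending chain argument of the kind found in [KS].

**Lemma 5.1.** *Let a compact group $K$ act continuously and faithfully on a compact metric space $Z_0$, and let $\beta$ be a non-distal automorphism of $K$. Then there are a finite-dimensional unitary representation $\sigma:K\to U(\mathcal H)$, a continuous equivariant map $\Phi:Z_0\to\mathcal H$ with $\|\Phi\|\le1$, elements $k\in K$ and $u\in Z_0$, and constants $C>0$ and $0<\lambda<1$, such that*
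$$\Phi(ku)\ne\Phi(u),\qquad \|\sigma(\beta^jk)-I\|\le C\lambda^j\quad(j\ge0).$$

*Proof.* By (F5), choose $k_0\neq e$ with $\beta^jk_0\to e$. By the Peter–Weyl theorem, $k_0$ acts nontrivially on some finite-dimensional $K$-invariant subspace of $C(Z_0)$. Let $\mathcal H$ be the dual of that subspace, with an invariant inner product, and let $\sigma$ be the representation on it. Let $\Phi(z)$ be evaluation at $z$, rescaled by a constant so that $\|\Phi\|\le1$. Then $\sigma(k_0)\ne I$, and $\Phi(Z_0)$ spans $\mathcal H$. It therefore suffices to find $k$ with $\sigma(k)\ne I$ that satisfies the exponential estimate.

Put $\sigma_j=\sigma\circ\beta^j$ and
$$M_m=\sigma\Big(\bigcap_{j=1}^m\ker\sigma_j\Big)\qquad(m\ge1).$$
This is a decreasing sequence of closed subgroups of a compact Lie group, so it stabilizes.

Suppose some $a\ne I$ lies in every $M_m$. By compactness there is $k$ with $\sigma(k)=a$ and $\sigma_j(k)=I$ for all $j\ge1$, and we are done.

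Otherwise $M_m=\{I\}$ for some $m$. Put $\tau=\sigma_0\oplus\dots\oplus\sigma_{m-1}$. Then $\ker(\tau\beta)\subset\ker\tau$. Hence $\tau=\psi\tau\beta$ for a continuous surjective endomorphism $\psi$ of the compact Lie group $\tau(K)$. Its derivative $d\psi$ is surjective, hence invertible.

For large $j$ write $\tau(\beta^jk_0)=\exp v_j$, with $v_j\to0$ in the Lie algebra. Then $\exp v_j=\exp(d\psi\,v_{j+1})$. Since $\exp$ is injective near $0$, we get $v_{j+1}=(d\psi)^{-1}v_j$ for all large $j$. By the Jordan form, an orbit of a linear map that tends to $0$ does so exponentially. So $k=k_0$ works. ∎

**Lemma 5.2.** *Let $\pi:Z\to Y$ be a factor map of $\Gamma$-flows, with $(Z,G)$ minimal. Suppose $\pi$ is $G$-isometric but not $\Gamma$-distal. Then there are a continuous $G$-invariant function $D$ on $R_\pi$, which is a pseudometric on each fibre, and constants $\delta,C>0$ and $0<\lambda<1$, with the following property. For every $z\in Z$ there is $z^\sharp$ in the same fibre with*
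$$D(z,z^\sharp)=\delta,\qquad D(S^{-j}z,S^{-j}z^\sharp)\le C\lambda^j\quad(j\ge0).\tag{1}$$

*Proof.* **Frames.** Let $\rho$ be the $G$-invariant fibre metric and $E$ the enveloping semigroup of $(Z,G)$. Each element of $E$ maps each fibre $\rho$-isometrically into a fibre. Let $\mathcal I(y,y')$ be the set of restrictions of elements of $E$ that map $\pi^{-1}y$ into $\pi^{-1}y'$. These sets are closed under composition. By minimality, any point of $\pi^{-1}y$ is sent to any point of $\pi^{-1}y'$ by some member of $\mathcal I(y,y')$. An isometric self-embedding of a compact metric space is onto, so all these maps are bijections.

Fix $z_0\in Z$, and put $y_0=\pi z_0$ and $Z_0=\pi^{-1}y_0$. The set
$$P=\{p|_{Z_0}:p\in E\}=\bigcup_y\mathcal I(y_0,y)$$
is pointwise compact and equicontinuous, hence compact in the uniform topology. Its subset $K=\mathcal I(y_0,y_0)$ is a closed subsemigroup of the compact group $\mathrm{Isom}(Z_0,\rho)$. So $K$ is a compact group, and it acts faithfully and transitively on $Z_0$.

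If $\xi\in\mathcal I(y_0,y)$ and $\eta\in\mathcal I(y,y_0)$, then
$$\xi^{-1}=(\eta\xi)^{-1}\eta\in\mathcal I(y,y_0),\qquad \eta^{-1}=\xi(\eta\xi)^{-1}\in\mathcal I(y_0,y).$$
In particular $\mathcal I(y_0,y)=\xi K$.

**The automorphism.** Since $S$ normalizes $G$, we have $SES^{-1}=E$. Hence $S\,\mathcal I(y,y')\,S^{-1}=\mathcal I(Sy,Sy')$. Choose $\eta\in\mathcal I(Sy_0,y_0)$ with $\eta Sz_0=z_0$, and put $A=\eta S|_{Z_0}$. This homeomorphism of $Z_0$ fixes $z_0$ and normalizes $K$. So $\beta(k)=A^{-1}kA$ is a continuous automorphism of $K$.

For $\xi\in P$, both $S\xi A^{-1}=(S\xi S^{-1})\eta^{-1}$ and $S^{-1}\xi A=S^{-1}(\xi\eta)S$ belong to $P$. By induction,
$$S^n\xi=\xi_nA^n\quad\text{with }\xi_n\in P\qquad(n\in\mathbb Z).\tag{2}$$

Suppose $\beta$ were distal. The map $k\mapsto kz_0$ makes $(Z_0,A^{-1})$ a factor of $(K,\beta)$, so $A$ would be distal. By (2),
$$\rho(gS^n\xi v,gS^n\xi v')=\rho(A^nv,A^nv')\qquad(g\in G,\ n\in\mathbb Z,\ v,v'\in Z_0).$$
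Then $\pi$ would be $\Gamma$-distal, contrary to assumption. So $\beta$ is not distal, and Lemma 5.1 provides $\sigma,\Phi,k,u,C,\lambda$.

**The pseudometric.** Define
$$D(\xi v,\xi v')=\|\Phi(v)-\Phi(v')\|\qquad(\xi\in P,\ v,v'\in Z_0).$$
This is well defined, because $\mathcal I(y_0,y)=\xi K$ and $\sigma$ is unitary. It is $G$-invariant because $GP=P$. It is continuous because $P\times Z_0^2\to R_\pi$ is a continuous surjection of compact spaces, hence a quotient map.

Put $\delta=\|\Phi(ku)-\Phi(u)\|$. Given $z$, choose $\xi\in P$ with $\xi u=z$, and set $z^\sharp=\xi ku$. Then $D(z,z^\sharp)=\delta$. By (2) and the identity $A^{-j}k=\beta^j(k)A^{-j}$,
$$D(S^{-j}z,S^{-j}z^\sharp)=\big\|(I-\sigma(\beta^jk))\,\Phi(A^{-j}u)\big\|\le C\lambda^j .\qquad∎$$

The successive perturbations in the next proof are in the spirit of Mañé's argument for expansive minimal sets [M].

**Proposition 5.3.** *Let*
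$$X\xleftarrow{\ \theta\ }\hat X\xrightarrow{\ \varphi\ }Z\xrightarrow{\ \pi\ }Y$$
*be factor maps of $\Gamma$-flows, with $(\hat X,G)$ minimal and $\theta$ $G$-proximal. If $\pi$ is $G$-isometric but not $\Gamma$-distal, then $h_{\rm top}(X,S)>0$ and $\mathrm{AP}_S(X)$ is meagre.*

*Proof.* Take $D,\delta,C,\lambda$ from Lemma 5.2. If $\theta a=\theta b$ and $\pi\varphi a=\pi\varphi b$, then $\varphi a$ and $\varphi b$ are $G$-proximal points in one fibre of an isometric extension, so they are equal. By compactness there is $\varepsilon>0$ such that
$$\pi\varphi a=\pi\varphi b,\quad d(\theta a,\theta b)<\varepsilon\quad\Longrightarrow\quad D(\varphi a,\varphi b)<\delta/4.\tag{3}$$

Choose $N\geq 1$ with $C\sum_{j\ge1}\lambda^{jN}<\delta/8$, and put $T=S^N$. To *switch $z$ at time $m$* means to replace $z$ by $z'=T^{-m}\big((T^mz)^\sharp\big)$, which lies in the same fibre. By (1),
$$D(T^mz,T^mz')=\delta,\qquad D(S^iz,S^iz')\le C\lambda^{mN-i}\quad(i\le mN).\tag{4}$$
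We always perform switches in increasing order of time. All switches at times greater than $m$ then move the $m$-th $T$-iterate by less than $\delta/8$ in total, measured by $D$.

**Entropy.** Fix $z\in Z$. For $\omega\in\{0,1\}^{\{0,\dots,n-1\}}$, let $z_\omega$ be obtained from $z$ by switching at those times $m$ with $\omega_m=1$. If $\omega$ and $\omega'$ first differ at $m$, then
$$D(T^mz_\omega,T^mz_{\omega'})>3\delta/4.$$
Choose $a_\omega\in\varphi^{-1}z_\omega$. By (3), $d(T^m\theta a_\omega,T^m\theta a_{\omega'})\ge\varepsilon$. So $(X,T)$ has $(n,\varepsilon)$-separated sets of size $2^n$, and $h_{\rm top}(X,S)\ge(\log2)/N$.

**Almost periodic points.** Suppose $\mathrm{AP}_S(X)=\mathrm{AP}_T(X)$ is nonmeagre. By Lemma 3.1, $T$ has a stably a.p. point in $X$. Hence there are nonempty open sets $U,V\subset X$ with $\operatorname{diam}U<\varepsilon$, and an integer $\ell$, such that
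$$\text{every $T$-orbit starting in $V$ visits $U$ in every block of $\ell$ consecutive times.}\tag{5}$$
Put $B=\varphi(\theta^{-1}U)$. By (3), any two points of $B$ in the same fibre are at $D$-distance less than $\delta/4$.

Write $z\sim z'$ if $\pi z=\pi z'$ and $D(S^iz,S^iz')=0$ for all $i\in\mathbb Z$. This is a closed $\Gamma$-invariant equivalence relation on $Z$. Let $q$ be its quotient map. By (F2), $q\varphi(\theta^{-1}V)$ contains a nonempty open set $O$. Fix $z$ with $qz\in O$.

For each $n$, we construct $z_n$ from $z$ by going through the times $m=n,\dots,n+\ell-1$. At time $m$, the two options of switching or not switching give $m$-th iterates at $D$-distance $\delta$ from each other. At least one of them is at distance at least $3\delta/8$ from every point of $B$ in its fibre, since otherwise $\delta<3\delta/8+\delta/4+3\delta/8$. We choose that option. The final point $z_n$ satisfies
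$$D(T^mz_n,b)>\delta/4\qquad(n\le m<n+\ell,\ \ b\in B,\ \ \pi b=\pi T^mz_n).\tag{6}$$

By (4), $D(S^iz_n,S^iz)\to0$ as $n\to\infty$, for each fixed $i$. So every limit point of $(z_n)$ is equivalent to $z$, and $qz_n\to qz$. For large $n$ there is therefore $a\in\theta^{-1}V$ with $\varphi a\sim z_n$. By (6), $T^m\varphi a\notin B$ for $n\le m<n+\ell$. Hence $T^m\theta a\notin U$ for these $m$, contradicting (5). ∎

It remains to lift $S$ to a strict model of $(X,G)$. We adapt the orbit-lift construction of [GL] to proximal extensions and normalizers. Given $G$ and $S$ as in Theorem 2, we take $\Gamma$ to be the abstract semidirect product $G\rtimes\mathbb Z$, whose generator acts on $X$ as $S$.

**Lemma 5.4.** *If $(X,G)$ is PI, there is a $G$-proximal factor map of $\Gamma$-flows $\theta:\hat X\to X$ with $(\hat X,G)$ minimal and strictly PI. If $(X,G)$ is point-distal, one can take $\theta$ almost one-to-one and $(\hat X,G)$ strictly HPI.*

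*Proof.* Let $\theta_0:\tilde X\to X$ be a strictly PI proximal extension of $G$-flows. In the second case take it strictly HPI and almost one-to-one. On
$$\mathcal X=\{(x_n)\in\tilde X^{\mathbb Z}:\theta_0x_n=S^n\theta_0x_0\text{ for all }n\}$$
define $(gx)_n=(S^ngS^{-n})x_n$ and $(Sx)_n=x_{n+1}$. This is a $\Gamma$-action, and $\theta(x)=\theta_0x_0$ is a $\Gamma$-factor map.

Each coordinate of a $G$-a.p. pair in $R_\theta$ is a $G$-a.p. pair in $R_{\theta_0}$, hence diagonal. So $\theta$ is $G$-proximal, and $\mathcal X$ has a unique $G$-minimal subset $\hat X$. By uniqueness, $S\hat X=\hat X$. The zeroth coordinate $\hat X\to\tilde X$ is a proximal $G$-extension, so $(\hat X,G)$ is strictly PI.

If $\theta_0$ is almost one-to-one, Baire's theorem gives $x\in X$ such that every $\theta_0^{-1}(S^nx)$ is a singleton. Then $\theta^{-1}x$ is a singleton. So both $\hat X\to X$ and $\hat X\to\tilde X$ are almost one-to-one. ∎

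**Proof of Theorem 2.** In the PI and point-distal cases, take $\hat X$ from Lemma 5.4. In the other three cases take $\hat X=X$. In each case $(\hat X,G)$ has a tower of the appropriate kind, with only isometric steps in the distal case. By Lemma 4.1 we may take this tower $\Gamma$-invariant.

By Proposition 5.3 and the hypothesis on $S$, every $G$-isometric step is $\Gamma$-distal. By (F3) it refines into $\Gamma$-isometric steps. The $G$-proximal maps are $\Gamma$-proximal, and being almost one-to-one does not depend on the group. Thus $(\hat X,\Gamma)$ is distal, strictly HPI or strictly PI, according to the case. The remaining two cases follow for $X$ from (F3) and the definition of PI. ∎

## 6. Proof of Theorem 1 and the Corollary

**The metrizable case.** We first show that $(X,\Gamma)$ is point-distal. In case (b) this follows from (F3) and Theorem 3(2).

In case (a), let $\langle S\rangle$ be a cyclic normal subgroup of finite index in $H$. By (F1), every point of $X$ is a.p. for $S$. By Theorem 2, $(X,\langle G,S\rangle)$ is point-distal. This subgroup is normal of finite index in $\Gamma$, so $(X,\Gamma)$ is point-distal.

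Both $G$ and $H$ are normal in $\Gamma$ and act minimally. Applying Proposition 4.2 to each gives all the assertions.

**The general case.** We use a countable approximation argument in the manner of Ellis. Let $x\in\mathrm{Dist}_G(X)\cup\mathrm{Dist}_H(X)$, and suppose that some $x'\ne x$ is $\Gamma$-proximal to $x$.

We construct increasing countable subgroups $G_n\le G$ and $H_n\le H$, and an increasing sequence of metrizable $G_nH_n$-factors $q_n:X\to(X_n,d_n)$. Start with any such data with $q_0x\ne q_0x'$, taking $H_0=H$ in case (a). Given stage $n$, choose countable $G_{n+1}\supset G_n$ and $H_{n+1}\supset H_n$ such that:

- $G_{n+1}q_n^{-1}U=H_{n+1}q_n^{-1}U=X$ for all nonempty $U$ in a countable base of $X_n$;
- $\inf\{d_n(q_n\gamma x,q_n\gamma x'):\gamma\in G_{n+1}H_{n+1}\}=0$.

This is possible by minimality, compactness and proximality. Let $q_{n+1}=(q_n\circ\gamma)_{\gamma\in G_{n+1}H_{n+1}}$, and let $X_{n+1}$ be its image.

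The inverse limit $q:X\to X_\infty$ is metrizable. The groups $G_\infty=\bigcup G_n$ and $H_\infty=\bigcup H_n$ act minimally on $X_\infty$, and $qx\neq qx'$ are $G_\infty H_\infty$-proximal. By (F1), $q$ sends $G$-distal points to $G_\infty$-distal points, and likewise for $H$. So the hypotheses of the theorem hold on $X_\infty$, and $qx$ is distal for $G_\infty$ or for $H_\infty$. By the metrizable case, $qx$ is jointly distal, a contradiction.

Thus $\mathrm{Dist}_G\cup\mathrm{Dist}_H\subset\mathrm{Dist}_\Gamma$. The inclusion $\mathrm{Dist}_\Gamma\subset\mathrm{Dist}_G\cap\mathrm{Dist}_H$ is trivial. ∎

**Proof of the Corollary.** Let $T,S$ be commuting minimal homeomorphisms. If either has a distal point, Theorem 1(a) gives $\mathrm{Dist}_T=\mathrm{Dist}_S$. Otherwise both sets are empty.

The map $S$ permutes the distal factors of $(X,T)$, so it descends to the maximal one. It is minimal there, and hence distal by what we have just proved. By symmetry, the two maximal distal factors coincide. ∎

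## 7. Sharpness

The following is a two-sided version of the skew product of Parry and Walters [PW].

**Proposition 7.1.** *There are a minimal distal homeomorphism and a minimal $\mathbb Z^2$-action commuting with it that has no distal point.*

*Proof.* Write $\mathbb T=\mathbb R/\mathbb Z$ and $e(t)=e^{2\pi it}$. Let $1,a,b$ be rationally independent, and let $\omega$ be a transcendental number of modulus one. By Kronecker's theorem there are positive integers $k_1<k_2<\cdots$ with $|e(k_ja)-1|\le4^{-j}$ and $e(k_jb)\to\omega$. Put $f(t)=2\operatorname{Re}\sum_j2^{-j}e(k_jt)$. On $\mathbb T\times\mathbb T^{\mathbb Z}$ define
$$T(t,(x_n))=\big(t+a,\,(x_n+f(t+nb))\big),\qquad S(t,(x_n))=\big(t+b,\,(x_{n+1})\big).$$
These maps commute. The map $T$ is a compact group extension of a rotation, so it is distal.

Suppose $T$ is not minimal. By Parry's criterion [P2], some nontrivial character of the cocycle is a continuous coboundary. That is, there are a nonzero integer Laurent polynomial $p(z)=\sum c_nz^n$ and a continuous unimodular function $\chi$ on $\mathbb T$ such that $h(t)=\sum c_nf(t+nb)$ satisfies $e(h(t))=\chi(t+a)/\chi(t)$.

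Write $\chi(t)=e(mt+v(t))$ with $m\in\mathbb Z$ and $v\in C(\mathbb T,\mathbb R)$. Then $h(t)-v(t+a)+v(t)$ is constant, so
$$|\hat v(k_j)|=\frac{2^{-j}\,|p(e(k_jb))|}{|e(k_ja)-1|}\ge2^j\,|p(e(k_jb))|\longrightarrow\infty ,$$
because $p(\omega)\neq0$. This is impossible, so $T$ is minimal.

Hence $H=\langle T,S\rangle\cong\mathbb Z^2$ acts minimally and commutes with $T$. Two points that differ in a single coordinate $x_n$ are $S$-proximal, so $H$ has no distal point. ∎

Every finitely generated abelian group of rank at least two maps onto $\mathbb Z^2$, so Theorem 1(a) fails for all such groups. The example also shows that the hypothesis on $S$ in Theorem 2 cannot be omitted.
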